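\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title[Supports for the heat equation with stable noise]{Keller-Osserman type criteria for the support of solutions to the heat equation with stable noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60H15, 60G52, 35B50}

\begin{document}

\begin{abstract}
We determine when nonnegative solutions of $\partial_tu=\Delta u+u^\gamma\dot L$, where $\dot L$ is a one-sided $\alpha$-stable white noise, keep a compact support. In the whole range of dimensions and exponents of Mytnik's existence theorem, this happens if and only if $\gamma<1$. For $\gamma\ge1$ the support is the whole space at every positive time. This answers a question of Hughes, who proved compact support in part of the range $\gamma<1$. The result follows from sharp integral tests for compact support and for extinction in finite time, which apply to more general noise coefficients.
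\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Overview}
We begin with a classical dichotomy. Let $u\ge0$ solve
\[
\partial_tu=\partial_x^2u+u^\gamma\dot W
\]
on the line, where $\dot W$ is Gaussian space-time white noise and $u_0\not\equiv0$ has compact support. If $\gamma<1$, the support stays bounded \cite{I88,Sh94,MP92,Kr97}. If $\gamma\ge1$, the solution immediately becomes positive everywhere \cite{Mu91}.

The corresponding equation with jumps is
\begin{equation}\label{power}
\partial_tu=\Delta u+u^\gamma\dot L\qquad\text{in }(0,\infty)\times\R^d,
\end{equation}
where $\dot L$ is $\alpha$-stable white noise without negative jumps. Mytnik \cite{My02} constructed nonnegative weak solutions whenever
\begin{equation}\label{range}
1<\alpha<\min\Big\{2,1+\frac2d\Big\},\qquad 0<\alpha\gamma<1+\frac2d .
\end{equation}
For $\alpha\gamma=1$ the solution is the density of super-Brownian motion with stable branching.

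Hughes \cite{H25} asked for which $\gamma$ the solutions of \eqref{power} have compact support. He proved that they do when
\begin{equation}\label{hughes}
d=1,\quad 2-\alpha<\gamma<1,\qquad\text{or}\qquad d\ge2,\quad 1/\alpha\le\gamma<1 .
\end{equation}
To our knowledge this is the best available result. Our first theorem answers the question in the whole range \eqref{range}: the support is compact if and only if $\gamma<1$.
\smallskip

For the deterministic equation $\Delta u=f(u)$, such questions are decided by the integral of $F^{-1/2}$, where $F$ is the primitive of $f$ vanishing at zero. Its convergence at infinity is the condition of Keller \cite{K57} and Osserman \cite{O57}. Its behaviour at zero separates the strong maximum principle from the compact support principle \cite{V84,PSZ99}. We find the integral which plays this role when $u^\gamma$ is replaced by a more general $\sigma(u)$. It is
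\[
\int_0^1\Big(\frac{s}{\sigma(s)}\Big)^{\frac{\alpha}{2-d(\alpha-1)}}\,\frac{ds}{s}.
\]
The same integral with the exponent doubled decides whether the solution dies out in finite time.

\subsection{Definitions and statements}
Throughout the paper $\alpha$ satisfies the first condition in \eqref{range}, and
\[
b\coloneqq\frac{d+2}{\alpha}-d\in(0,2).
\]
We work with a filtration $(\F_t)$ satisfying the usual conditions. Let $\widetilde\Pi$ be a compensated $(\F_t)$-Poisson measure on $(0,\infty)\times\R^d\times(0,\infty)$ with intensity $dt\,dx\,\nu(dz)$. Here $\nu(dz)=c_\alpha z^{-1-\alpha}dz$ is normalized by
\begin{equation}\label{laplace}
\int_0^\infty(e^{-\lambda z}-1+\lambda z)\,\nu(dz)=\lambda^\alpha,\qquad\lambda\ge0 .
\end{equation}
The noise is $L(dt,dx)=\int z\,\widetilde\Pi(dt,dx,dz)$.

Let $\OO\subset\R^d$ be open and connected. We say that a random field is in $L^p_{\rm loc}$ if almost surely it is $p$-integrable on every compact subset of $[0,\infty)\times\OO$. Given a predictable field $g\ge0$ in $L^\alpha_{\rm loc}$, we consider
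\begin{equation}\label{maineq}
\partial_tu=\Delta u+g\,\dot L\qquad\text{in }(0,\infty)\times\OO .
\end{equation}

\begin{definition}
A \emph{solution} of \eqref{maineq} is an adapted, vaguely c\`adl\`ag process $(u_t)_{t\ge0}$ of nonnegative Radon measures on $\OO$, with $u_0$ deterministic, which has the following two properties. First, there is a predictable field $u(t,x)\ge0$ such that almost surely $u_t(dx)=u(t,x)\,dx$ for almost every $t$. Second, for each $\varphi\in C_c^\infty(\OO)$, almost surely for all $t\ge0$,
\begin{equation}\label{weak}
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\langle u_s,\Delta\varphi\rangle\,ds+\int_0^t\!\!\int g\varphi\,dL .
\end{equation}
The solution is \emph{finite} if $\OO=\R^d$ and $(u_t)$ is c\`adl\`ag in the space of finite measures with the weak topology.
\end{definition}

The solutions of \eqref{power} studied in \cite{My02,H25} are finite solutions with $g=u^\gamma$. Our results apply to every solution, and we use neither uniqueness nor moment assumptions.

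\begin{theorem}\label{thm-power}
Let $u$ be a finite solution of \eqref{power}, and let $u_0\ne0$ have compact support.
\begin{itemize}
\item[(i)] If $0<\gamma<1$, then almost surely there is $R<\infty$ such that $\supp u_t\subset B_R$ for all $t\ge0$, and $u_t=0$ for all $t\ge R$.
\item[(ii)] If $\gamma\ge1$ and $\alpha\gamma<1+2/d$, then almost surely $\supp u_t=\R^d$ for all $t>0$.
\end{itemize}
\end{theorem}

The linear case $\gamma=1$ is related to directed polymers. Positivity of the partition function and estimates for its moments can be found in \cite{BL22,BCL23}. We know of no earlier result on the support for $\gamma>1$.
\smallskip

We turn to general coefficients. As in \cite{HKY24}, let $\sigma$ be continuous and nondecreasing on $[0,1]$, with $\sigma(0)=0$, and let $\sigma(s)/s$ be positive and nonincreasing on $(0,1]$. We set
\begin{equation}\label{ell}
\ell(s)\coloneqq\Big(\frac s{\sigma(s)}\Big)^{1/b},\qquad
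I_1\coloneqq\int_0^1\ell(s)\,\frac{ds}s,\qquad
I_2\coloneqq\int_0^1\ell(s)^2\,\frac{ds}s .
\end{equation}
The length $\ell(s)$ is the scale on which noise and diffusion balance when the solution has size $s$. Since $\ell$ is bounded, $I_1<\infty$ implies $I_2<\infty$. Inequalities between random fields are understood almost surely and almost everywhere.

\begin{theorem}\label{thm-compact}
Let $u$ be a finite solution of \eqref{maineq}, and assume that
\begin{equation}\label{lower}
g\ge\sigma(u)\qquad\text{on }\{u\le1\}.
\end{equation}
Then the following statements hold almost surely.
\begin{itemize}
\item[(i)] If $I_1<\infty$ and $\supp u_0$ is compact, then $\bigcup_{t\ge0}\supp u_t$ is bounded.
\item[(ii)] If $I_2<\infty$ and $\supp u_0$ is compact, then $u_t=0$ for all large $t$.
\item[(iii)] If $I_1<\infty$ and $\int|x|^\varepsilon u_0(dx)<\infty$ for some $\varepsilon>0$, then $\bigcup_{t_1\le t\le t_2}\supp u_t$ is bounded whenever $0<t_1<t_2<\infty$.
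\end{itemize}
\end{theorem}

No upper bound on $g$ is needed here. Part (iii) says that an unbounded support becomes bounded instantly. For Gaussian noise on the line, this phenomenon was recently studied in \cite{HKY26}.

The converse is a strong maximum principle. It is local, and it allows an unbounded coefficient.

\begin{theorem}\label{thm-smp}
Let $u$ be a solution of \eqref{maineq} in $\OO$. Assume that for a predictable field $c\ge0$,
\begin{equation}\label{upper}
g\le\sigma(u\wedge1)+c\,u,\qquad c\in L^p_{\rm loc},\qquad\frac{d+2}{b}<p<\infty .
\end{equation}
Then the following statements hold almost surely.
\begin{itemize}
\item[(i)] If $I_1=\infty$, then for every $t>0$ either $u_t=0$ or $\supp u_t=\OO$.
\item[(ii)] If $I_2=\infty$ and $u_0\ne0$, then $\supp u_t=\OO$ for every $t>0$.
\end{itemize}
\end{theorem}

Suppose that $\sigma$ is extended to a nonnegative function on $[0,\infty)$ with at most linear growth. Consider any finite solution with $g=\sigma(u)$ whose initial measure is nonzero and compactly supported. By the two theorems, \emph{the support stays compact if and only if $I_1<\infty$, and the solution dies out in finite time if and only if $I_2<\infty$.} For $\sigma(s)=s|\log s|^\beta$ near zero, these conditions read $\beta>b$ and $\beta>b/2$. We do not discuss the existence of solutions for coefficients other than powers.

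Setting formally $\alpha=2$ and $d=1$ in $I_1<\infty$ gives the condition which Han, Kim and Yi \cite{HKY24} proposed, on heuristic grounds, for Gaussian noise. Work on the Gaussian equation, such as \cite{Kr97,HKY23,HKY24}, uses the H\"older continuity of solutions. With stable noise, solutions are locally unbounded already when $\alpha\gamma=1$ \cite{MyP03}, and the noise has no moments of order $\alpha$. All our estimates therefore concern local masses.
\smallskip

The scheme of proof comes from the elliptic work of Sirakov and Sobral \cite{SS25}, which builds on that of Julin \cite{J16}. They prove the Keller-Osserman theorem for operators with unbounded coefficients, where barriers are not available. A Caccioppoli inequality shows that the supremum of a subsolution of size $s$ doubles within a distance of order $s/\sqrt{F(s)}$. The integral condition appears when these distances are added over all levels, and the unbounded coefficients are made small by rescaling. We follow this plan with $\ell(s)$ in place of $s/\sqrt{F(s)}$.

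Equation \eqref{maineq} has no absorption term, so the estimate at a single level needs another source. We use the observation, due to Krylov \cite{Kr97} and adapted to stable noise in \cite{H25}, that nonnegativity of the solution limits the amount of noise. We localize it to parabolic boxes and measure it by moments of order less than one, as is done for directed polymers \cite{L10}. A reverse H\"older inequality then controls the mass carried by the peaks of $u$, where \eqref{lower} gives no information. This is the step which removes the restrictions \eqref{hughes}. The same estimate, with a weight, gives a weak Harnack inequality. There we also use a stopping time argument in the spirit of \cite{Mu91}.

Section \ref{sec-prelim} collects facts on stable integrals and defines the levels. Section \ref{sec-above} contains the Caccioppoli and reverse H\"older inequalities and their iteration. The weak Harnack inequality is proved in Section \ref{sec-below}, and the theorems in Section \ref{sec-proofs}.

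\section{Preliminaries}\label{sec-prelim}

We extend $u(t,x)$ and $g(t,x)$ by zero to $t\le0$. For a stopping time $\tau$, possibly infinite, we write $u^\tau=u\one_{\{t\le\tau\}}$ and $g^\tau=g\one_{\{t\le\tau\}}$. The letter $\theta$ denotes an exponent in $(0,1)$. Unless stated otherwise, constants $C$ depend only on $d$, $\alpha$ and the exponents involved.

If $u$ solves \eqref{maineq} and $r,a>0$, then
\begin{equation}\label{scaling}
\tilde u(t,x)=a^{-1}u(r^2t,rx),\qquad\tilde g(t,x)=a^{-1}r^b\,g(r^2t,rx)
\end{equation}
solve \eqref{maineq} in $r^{-1}\OO$, with a noise of the same law. Indeed, the parabolic dilation multiplies volumes by $r^{d+2}$, and hence multiplies the noise in law by $r^{(d+2)/\alpha}$.

The first lemma is a vector-valued form of an inequality which goes back to \cite{GM83}.

\begin{lemma}\label{lem-stable}
Let $X=\R$, or $X=L^q(\R^{1+d})$ with $\alpha<q<\infty$. Let $\Phi$ be a predictable $X$-valued field such that $A\coloneqq\iint\|\Phi\|^\alpha\,dx\,dt<\infty$ almost surely. Then $Z_t=\int_0^t\!\int\Phi\,dL$ is well defined, the integral commutes with bounded linear functionals, and
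\begin{gather}
\PP\big(\sup_t\|Z_t\|>\lambda\big)\le C\,\E\min\{1,\lambda^{-\alpha}A\},\qquad\lambda>0,\label{tail}\\
\E\sup_t\|Z_t\|^\theta\le C\,\E A^{\theta/\alpha}.\label{moment}
\end{gather}
\end{lemma}

\begin{proof}
Let $m=2$ if $X=\R$, and $m=\min\{q,2\}$ otherwise. Then $m>\alpha$ and $X$ has martingale type $m$. By \cite[Appendix C]{BH09} and Doob's inequality, the compensated Poisson integral of a predictable $X$-valued $\xi$ is defined and satisfies
\[
\E\sup_t\Big\|\int_0^t\!\!\iint\xi\,d\widetilde\Pi\Big\|^m\le C\,\E\iiint\|\xi\|^m\,\nu(dz)\,dx\,dt
\]
whenever the right-hand side is finite.

Suppose first that $\E A<\infty$, and split $z\Phi$ according to whether $z\|\Phi\|\le\lambda$ or not. The supremum of the first integral has $m$-th moment at most $C\lambda^{m-\alpha}\E A$. The second integral converges absolutely, and its supremum has mean at most $C\lambda^{1-\alpha}\E A$. Both integrals commute with functionals, and Markov's inequality gives $\PP(\sup_t\|Z_t\|>\lambda)\le C\lambda^{-\alpha}\E A$.

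In general $Z$ is defined by stopping. Stopping when $\int_0^t\!\int\|\Phi\|^\alpha$ reaches $\lambda^\alpha$ changes $Z$ only on $\{A\ge\lambda^\alpha\}$, which gives \eqref{tail}. Integration against $\theta\lambda^{\theta-1}d\lambda$ gives \eqref{moment}.
\end{proof}

By integration by parts and approximation, using \eqref{tail}, the identity \eqref{weak} extends to $C^2$ functions $\varphi(t,x)$ which vanish for $x$ outside a compact subset of $\OO$. In that case $\Delta\varphi$ is replaced by $(\partial_t+\Delta)\varphi$.

For nonnegative integrands, \eqref{moment} can be reversed, and the negative part of the integral is enough. One-sided inequalities of this kind are classical for Brownian motion \cite{Bu75}.

\begin{lemma}\label{lem-onesided}
Let $\Phi\ge0$ be a scalar field as in Lemma \ref{lem-stable}. Set $M_t=\int_0^t\!\int\Phi\,dL$ and $M^-=\sup_t(-M_t)$. Then
\[
\E A^{\theta/\alpha}\le\frac5{1-\theta}\,\E(M^-)^\theta .
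\]
\end{lemma}

\begin{proof}
Fix $\lambda>0$ and write $A_t=\int_0^t\!\int\Phi^\alpha$. By \eqref{laplace} and It\^o's formula, $\exp(-M_t/\lambda-A_t/\lambda^\alpha)$ is a local martingale. Stop it at the first time $S\le\infty$ when $M_t\le-\lambda$ or $A_t\ge\lambda^\alpha$, and put
\[
\xi=\min\{1,M^-/\lambda\},\qquad\eta=A_S/\lambda^\alpha\in[0,1].
\]
As $M$ has no negative jumps, $-M_{t\wedge S}/\lambda\le\xi$. The stopped process is thus a bounded martingale, and
\[
1\le\E e^{\xi-\eta}\le\E\big(e^{-\eta}+e^\xi-1\big)\le1-\tfrac12\E\eta+2\E\xi .
\]
If $A>\lambda^\alpha$, then $\xi=1$ or $\eta=1$. Hence $\PP(A>\lambda^\alpha)\le\E\xi+\E\eta\le5\E\xi$. It remains to integrate against $\theta\lambda^{\theta-1}d\lambda$.
\end{proof}

We group the values of $u$ according to the dyadic size of $\ell$. Assume that $\ell(0+)=0$, and define for $j\in\Z$
\[
a_j\coloneqq\max\{s\in(0,1]:\ell(s)\le2^{-j}\},\qquad N_j\coloneqq\log(a_j/a_{j+1})\ge0 .
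\]
Then $a_j=1$ for all sufficiently negative $j$, and $a_j\to0$ as $j\to\infty$.

\begin{lemma}\label{lem-levels}
We have $\sigma(s)\ge2^{jb}s$ for $s\le a_j$. If $a_j<1$, then $\sigma(s)\le2^{jb}(a_j+s)$ for all $s\in[0,1]$. For $k=1,2$, the integral $I_k$ is finite if and only if $\sum_{j\ge0}N_j2^{-kj}$ is finite.
\end{lemma}

\begin{proof}
Since $\ell$ is nondecreasing, $\sigma(s)\ge2^{jb}s$ for $s\le a_j$, and $\sigma(s)<2^{jb}s$ for $s>a_j$. If $a_j<1$, continuity gives $\sigma(a_j)=2^{jb}a_j$, and the second claim follows because $\sigma$ is nondecreasing. Finally, $2^{-j-1}<\ell\le2^{-j}$ on $(a_{j+1},a_j)$, and this interval has measure $N_j$ for $ds/s$.
\end{proof}

\section{Estimates from above}\label{sec-above}

In this section $q$ is a fixed exponent with $\alpha<q<1+2/d$. We start with a weighted gain of integrability. It holds for every solution and will also be used in Section \ref{sec-below}.

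\begin{proposition}\label{prop-gain}
Let $u$ be a solution of \eqref{maineq}. Let $\psi\ge0$ be of class $C^2$ and let $\psi^\sharp$ be a bounded Borel function, both vanishing for $x$ outside a compact subset of $\OO$. Assume that
\begin{equation}\label{weights}
\psi+|\partial_t\psi|+|\Delta\psi|\le\psi^\sharp,\qquad|\nabla\psi|^2\le\psi\,\psi^\sharp .
\end{equation}
Let $S\le S'$ be bounded stopping times, $\Sigma=(S,S']\times\OO$, and $\E_S=\E[\,\cdot\mid\F_S]$. Then
\[
\E_S\|u\psi\|_{L^q(\Sigma)}^\theta\le C\Big(\langle u_S,\psi(S,\cdot)\rangle^\theta+\E_S\|u\psi^\sharp\|_{L^1(\Sigma)}^\theta+\E_S\|g\psi\|_{L^\alpha(\Sigma)}^\theta\Big).
\]
Moreover, $u\in L^q_{\rm loc}$.
\end{proposition}

\begin{proof}
Let $G(t,x)=e^{-t}(4\pi t)^{-d/2}e^{-|x|^2/4t}\one_{\{t>0\}}$. Then $G\in L^m(\R^{1+d})$ for $1\le m<\frac{d+2}d$, and $\nabla G\in L^m(\R^{1+d})$ for $1\le m<\frac{d+2}{d+1}$. Set
\[
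w=\one_\Sigma u\psi,\qquad f=\one_\Sigma u\psi^\sharp,\qquad\mu=\delta_S\otimes\big(\psi(S,\cdot)u_S\big).
\]
Lemma \ref{lem-stable} defines the random element
\[
Z=\iint(\one_\Sigma g\psi)(s,y)\,G(\cdot-s,\cdot-y)\,L(ds,dy)
\]
of $L^q(\R^{1+d})$. The integrand remains predictable after multiplication by the indicator of an event in $\F_S$. So \eqref{moment} holds conditionally:
\begin{equation}\label{Zbound}
\E_S\|Z\|_q^\theta\le C\,\E_S\|g\psi\|_{L^\alpha(\Sigma)}^\theta .
\end{equation}

Given $0\le\chi\in C_c^\infty(\R^{1+d})$, let $\eta(s,y)=\iint G(t-s,x-y)\chi(t,x)\,dx\,dt$. Then $\eta\ge0$ and $(\partial_s+\Delta)\eta=\eta-\chi$. We test the equation with $\psi\eta$ between $S$ and $S'$, and drop the nonnegative term at time $S'$. By \eqref{weights},
\[
\iint w\chi\le\int\eta\,d\mu+\iint\big(f\eta+2\sqrt{fw}\,|\nabla\eta|\big)+\iint Z\chi .
\]
Letting $\chi$ run through a countable dense family, we obtain, with convolutions in $\R^{1+d}$,
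\begin{equation}\label{duhamel}
0\le w\le G*\mu+G*f+2|\nabla G|*\sqrt{fw}+Z .
\end{equation}

For exponents $q_1,q_2\ge1$ write $\kappa_i=1-1/q_i$. The inequalities of Young and H\"older give
\begin{equation}\label{young}
\big\||\nabla G|*\sqrt{fw}\big\|_{q_2}\le C\|f\|_1^{1/2}\|w\|_{q_1}^{1/2}\qquad\text{if }\ 0\le\kappa_2-\frac{\kappa_1}2<\frac1{d+2}.
\end{equation}
Let $\kappa=1-1/q$. As $q<1+2/d$, we can choose $\varepsilon$ with $\kappa/2<\varepsilon<1/(d+2)$. The function $w$ is integrable and has bounded support. By \eqref{duhamel} and \eqref{young}, its integrability improves from any $\kappa_1\in[0,\kappa]$ to $\kappa_2=\min\{\kappa,\kappa_1/2+\varepsilon\}$. After finitely many steps we get $w\in L^q$ almost surely. Taking $\psi=\zeta(x)^2$ with a smooth cutoff $\zeta$, and $S=0$, proves the last assertion.

We can now use \eqref{young} with $q_1=q_2=q$ and absorb the factor $\|w\|_q^{1/2}$. This gives
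\[
\|w\|_q\le C\big(\mu(\R^{1+d})+\|f\|_1+\|Z\|_q\big),
\]
and \eqref{Zbound} completes the proof.
\end{proof}

In the rest of this section $\OO=\R^d$. The \emph{boxes of size $r$} are the sets
\[
Q=(kr^2,(k+1)r^2]\times r\big(z+[0,1)^d\big),\qquad(k,z)\in\Z^{1+d}.
\]
Two boxes of the same size are \emph{neighbours}, written $Q'\sim Q$, if their closures meet. Each box has $3^{d+1}$ neighbours, including itself, and $Q^*$ denotes their union. We call $Q$ \emph{admissible} if the closure of $Q^*$ does not meet $\{0\}\times\supp u_0$. We write
\[
m_\tau(Q)\coloneqq\frac1{|Q|}\iint_Qu^\tau .
\]

The next lemma contains both the Caccioppoli inequality and the reverse H\"older inequality.

\begin{lemma}\label{lem-cacc}
For every admissible box $Q$ of size $r$ and every stopping time $\tau$,
\[
\E\Big(\frac1{|Q|}\iint_Q(r^bg^\tau)^\alpha\Big)^{\theta/\alpha}+\E\Big(\frac1{|Q|}\iint_Q(u^\tau)^q\Big)^{\theta/q}\le C\sum_{Q'\sim Q}\E\,m_\tau(Q')^\theta .
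\]
\end{lemma}

\begin{proof}
By \eqref{scaling} we may assume $r=1$. Since $Q^*$ is bounded, we may also assume that $\tau$ is bounded. Let $\psi=\zeta^2$, where $\zeta$ is a smooth cutoff which equals $1$ on $Q$ and is supported in the interior of $Q^*$. Then \eqref{weights} holds with $\psi^\sharp=C\one_{Q^*}$, and $\langle u_0,\psi(0,\cdot)\rangle=0$ by admissibility. With $M_t=\int_0^t\!\int g^\tau\psi\,dL$, the equation gives
\[
0\le\langle u_{t\wedge\tau},\psi(t\wedge\tau,\cdot)\rangle\le C\iint_{Q^*}u^\tau+M_t .
\]
Thus $M^-\le C\sum_{Q'\sim Q}m_\tau(Q')$, and Lemma \ref{lem-onesided} yields
\[
\E\|g^\tau\psi\|_\alpha^\theta\le C\sum_{Q'\sim Q}\E\,m_\tau(Q')^\theta .
\]
This bounds the first term. Inserting it in Proposition \ref{prop-gain}, with $S=0$ and $S'=\tau$, bounds the second.
\end{proof}

We deduce the estimate at a single level.

\begin{lemma}\label{lem-decay}
There is $K=K(d,\alpha,q,\theta)\ge1$ with the following property. Let $Q$ be an admissible box of size $r$, let $a>0$, and let $\tau$ be a stopping time. Assume that $g\ge Kr^{-b}u$ on $\{u\le a\}$, and that $m_\tau(Q')\le a/K$ almost surely for all $Q'\sim Q$. Then
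\[
\E\,m_\tau(Q)^\theta\le\frac1{e\,3^{d+1}}\sum_{Q'\sim Q}\E\,m_\tau(Q')^\theta .
\]
\end{lemma}

\begin{proof}
Fix $s\in(1,q]$ with $s\theta<1$. Considering separately $\{u\le a\}$ and $\{u>a\}$, we have
\[
u\le K^{-1}r^bg+a^{1-s}u^s .
\]
We multiply by $\one_{\{t\le\tau\}}$, average over $Q$ and use Jensen's inequality. Lemma \ref{lem-cacc}, applied with the exponents $\theta$ and $s\theta$, gives
\[
\E\,m_\tau(Q)^\theta\le C\sum_{Q'\sim Q}\Big(K^{-\theta}\,\E\,m_\tau(Q')^\theta+a^{(1-s)\theta}\,\E\,m_\tau(Q')^{s\theta}\Big).
\]
By hypothesis, $a^{(1-s)\theta}m_\tau(Q')^{s\theta}\le K^{(1-s)\theta}m_\tau(Q')^\theta$. It suffices to take $K$ large.
\end{proof}

We now add up the levels. Assume \eqref{lower} and $\ell(0+)=0$. Let $\mathcal D_j$ be the family of boxes of size $\rho_j=K^{1/b}2^{-j}$. Each box of $\mathcal D_j$ is the union of $2^{d+2}$ boxes of $\mathcal D_{j+1}$, its \emph{children}. Children of admissible boxes are admissible. Set
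\[
n_j=\lceil N_j\rceil+d+3,\qquad R_j=\sum_{i\ge j}n_i\rho_i,\qquad T_j=\sum_{i\ge j}n_i\rho_i^2,
\]
and
\[
V_j=\{(t,x)\in\R^{1+d}:|t|\le T_j,\ |x|_\infty\le R_j\}.
\]
By Lemma \ref{lem-levels}, $R_j$ is finite if $I_1<\infty$, and $T_j$ is finite if $I_2<\infty$.

\begin{proposition}\label{prop-sum}
Let $J\in\Z$, let $\mathcal B\subset\mathcal D_J$ be a family of admissible boxes with union $U$, and let $\tau$ be a stopping time. With probability at least
\[
1-2\sum_{Q\in\mathcal B}\E\big(Km_\tau(Q)/a_J\big)^\theta,
\]
we have $u^\tau=0$ almost everywhere in $\{X\in\R^{1+d}:X+V_J\subset U\}$.
\end{proposition}

\begin{proof}
The \emph{interior} of a family of boxes consists of those boxes all of whose neighbours belong to the family. Let $\mathcal B_J=\mathcal B$. Given $\mathcal B_j$, take its interior $n_j$ times, and let $\mathcal B_{j+1}$ consist of the children of the remaining boxes. Let $U_j$ be the union of the boxes of $\mathcal B_j$.

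Set $\tau_{J-1}=\tau$, and for $j\ge J$ define
\begin{gather*}
\tau_j=\tau_{j-1}\wedge\inf\{t\ge0:m_t(Q)>a_j/K\text{ for some }Q\in\mathcal B_j\},\\
E_j=\sum_{Q\in\mathcal B_j}\E\big(Km_{\tau_{j-1}}(Q)/a_j\big)^\theta .
\end{gather*}
Each process $t\mapsto m_t(Q)$ is adapted, continuous, nondecreasing and starts at zero. So $\tau_j$ is a stopping time, and $m_{\tau_j}(Q)\le a_j/K$ for all $Q\in\mathcal B_j$. By Markov's inequality, $\PP(\tau_j<\tau_{j-1})\le E_j$.

By Lemma \ref{lem-levels}, $g\ge2^{jb}u=K\rho_j^{-b}u$ on $\{u\le a_j\}$. Hence Lemma \ref{lem-decay} applies with $\tau_j$. Summing it over boxes, we see that each passage to the interior divides $\sum_Q\E\,m_{\tau_j}(Q)^\theta$ by at least $e$. By concavity, the passage to the children multiplies this sum by at most $2^{d+2}$. Therefore
\[
E_{j+1}\le2^{d+2}e^{\theta N_j-n_j}E_j\le\tfrac12E_j .
\]

It follows that, with probability at least $1-2E_J$, all the $\tau_j$ equal $\tau$. On this event, the averages of $u^\tau$ over the boxes containing a point of $\bigcap_jU_j$ tend to zero. By the differentiation theorem for nested partitions, $u^\tau=0$ almost everywhere in $\bigcap_jU_j$.

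It remains to locate this set. Suppose that
\[
X+[-n_j\rho_j^2,n_j\rho_j^2]\times[-n_j\rho_j,n_j\rho_j]^d\subset U_j .
\]
Then every box within $n_j$ steps of the box containing $X$ meets $U_j$, and so belongs to $\mathcal B_j$. Thus $X\in U_{j+1}$. Consequently $X+V_j\subset U_j$ implies $X+V_{j+1}\subset U_{j+1}$, and $X+V_J\subset U$ implies $X\in\bigcap_jU_j$.
\end{proof}

\section{Estimates from below}\label{sec-below}

Here we prove a weak Harnack inequality. It states that mass can be moved across $n$ cubes of the natural size while losing a factor at most exponential in $n$. The condition on $p$ in \eqref{upper} is exactly what allows us to choose $q\in(\alpha,1+2/d)$ with
\[
\delta\coloneqq\frac1\alpha-\frac1q-\frac1p>0 .
\]

\begin{proposition}\label{prop-harnack}
There is $\Lambda=\Lambda(d,\alpha,p)\ge1$ with the following property. Let $u$ be a solution of \eqref{maineq}, let $\OO'\Subset\OO$ be open, let $r,a>0$, and let $\tau$ be a stopping time. Assume that
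\[
g\le r^{-b}(a+u)+c\,u,\qquad\|c\|_{L^p((0,\tau]\times\OO')}\le r^{\frac{d+2}p-b}.
\]
Let $s\ge0$ and $n\ge1$. Let $D,D'$ be cubes of side $r$ whose centres are at distance at most $nr$, and assume that $\OO'$ contains the closed $\sqrt d\,r$-neighbourhood of the segment joining the centres. Then, with probability at least $1-e^{-n}$,
\begin{equation}\label{harnack}
u_s(D)\le e^{\Lambda n}\big(u_t(D')+ar^d\big)
\end{equation}
for all $t\in[s+nr^2,s+2nr^2]$ such that $t\le\tau$.
\end{proposition}

Before the proof we explain the choice of test function. Mass flowing in from outside may be arbitrarily large, and it increases the noise. We use a weight for which this inflow appears in the drift with a favourable sign, and in exactly the form required by Proposition \ref{prop-gain}.

\begin{proof}
By \eqref{scaling} we may assume $r=a=1$. Choose smooth functions $y(t)$ and $R(t)\in[\frac12,\sqrt d]$, with derivatives bounded by a dimensional constant, as follows. The point $y(t)$ moves along the segment joining the centres. For $t\le s$ it is the centre of $D$ and $R(t)=\sqrt d$. For $t\ge s+n$ it is the centre of $D'$ and $R(t)=\frac12$. Set
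\[
\phi(t,x)=\big(R(t)^2-|x-y(t)|^2\big)_+,\qquad\psi=\phi^4 .
\]
We have $\Delta\psi=48\phi^2(R^2-\phi)-8d\phi^3$ and $|\partial_t\psi|+|\nabla\psi|\le C\phi^3$. Thus \eqref{weights} holds with $\psi^\sharp=C\phi^2$, and
\begin{equation}\label{sub}
(\partial_t+\Delta)\psi\ge12\phi^2-C\phi^3\ge\phi^2-C_0\psi .
\end{equation}
Let $\bar\tau=(\tau\vee s)\wedge(s+2n)$. For $t\ge s$ define
\[
Y_t=1+\langle u_{t\wedge\bar\tau},\psi(t\wedge\bar\tau,\cdot)\rangle .
\]
This process is c\`adl\`ag and has no negative jumps. Given $h\in(0,1)$ and a bounded stopping time $S\ge s$, let
\[
S^+=(S+h)\wedge\inf\{t>S:Y_t\notin(Y_S/2,2Y_S)\}.
\]
We claim that for a small $h=h(d,\alpha,p)$,
\begin{equation}\label{halving}
\PP\big(Y_{S^+}\le Y_S/2\mid\F_S\big)\le\tfrac18 .
\end{equation}

On $\{S\ge\bar\tau\}$ the process is constant after $S$, so we work on $\{S<\bar\tau\}\in\F_S$. Let $S'=S\vee(S^+\wedge\bar\tau)$, $\Sigma=(S,S']\times\OO$, and $M_t=\int_0^t\!\int\one_\Sigma g\psi\,dL$. Take $h\le1/(8C_0)$. Since $Y\le2Y_S$ on $[S,S')$, the equation and \eqref{sub} give
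\begin{equation}\label{drift}
Y_t\ge\tfrac34Y_S+\int_S^t\!\!\int u\phi^2+M_t,\qquad S\le t\le S'.
\end{equation}
Letting $t\uparrow S'$, we find
\begin{equation}\label{inflow}
\|u\phi^2\|_{L^1(\Sigma)}\le2Y_S+M^- .
\end{equation}
The set $\Sigma\cap\{\psi>0\}$ lies in $(0,\tau]\times\OO'$ and has measure at most $Ch$. So the bound on $g$ and H\"older's inequality yield
\begin{equation}\label{holder}
\|g\psi\|_{L^\alpha(\Sigma)}\le Ch^\delta\big(1+\|u\psi\|_{L^q(\Sigma)}\big).
\end{equation}

Put $\mathcal N=\E_S\|g\psi\|_{L^\alpha(\Sigma)}^{1/2}$. The conditional form of \eqref{moment} gives $\E_S(M^-)^{1/2}\le C\mathcal N$. Combining \eqref{holder}, Proposition \ref{prop-gain} with $\theta=\frac12$, and \eqref{inflow}, we get
\[
\mathcal N\le Ch^{\delta/2}\big(Y_S^{1/2}+\mathcal N\big).
\]
The same argument applies if $S'$ is replaced by its minimum with the first time when $\int_S^t\!\int(g\psi)^\alpha$ reaches $k$. For that stopping time $\mathcal N$ is finite, and it can be absorbed when $h$ is small. Letting $k\to\infty$, we conclude that $\mathcal N\le Ch^{\delta/2}Y_S^{1/2}$.

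If $Y_{S^+}\le Y_S/2$, then \eqref{drift} implies $M^-\ge Y_S/4$. By Markov's inequality this has conditional probability at most $Ch^{\delta/2}$, and \eqref{halving} follows.

Fix such an $h$, and define $\lambda$ by $e^{-\lambda h}=\frac18$. As there are no negative jumps, $Y_{S^+}\ge Y_S/2$. Moreover $Y_{S^+}=Y_S/2$, or $Y_{S^+}\ge2Y_S$, or $S^+=S+h$. Therefore
\[
\E_S\Big[e^{-\lambda(S^+-S)}\frac{Y_S}{Y_{S^+}}\Big]\le\frac28+\frac12+\frac28=1 .
\]
Let $S_0=s$ and $S_{k+1}=S_k^+$. These times increase strictly. They tend to infinity, because $Y\ge1$ has finite left limits. The sequence $e^{-\lambda(S_k-s)}Y_s/Y_{S_k}$ is a nonnegative supermartingale starting at $1$. With probability at least $1-e^{-n}$ it never exceeds $e^n$. Since $Y_t\ge Y_{S_k}/2$ on $[S_k,S_{k+1})$, on this event we have
\[
Y_s\le2e^{(1+2\lambda)n}\,Y_t,\qquad s\le t\le s+2n .
\]
Finally, $\psi(s,\cdot)\ge\frac14$ on $D$, and $\psi(t,\cdot)\le\one_{D'}$ for $t\ge s+n$. This gives \eqref{harnack} with $\Lambda=2\lambda+4$.
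\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Compact support and extinction}

\begin{proof}[Proof of Theorem \ref{thm-compact}]
In all three cases $I_2<\infty$, so $\ell(0+)=0$ and Proposition \ref{prop-sum} is available. Fix $H>u_0(\R^d)$ and let $\tau=\inf\{t:u_t(\R^d)>H\}$.

For $0\le\varphi\in C_c^\infty(\R^d)$, the stochastic integral in \eqref{weak}, stopped at $\tau$, is a local martingale which is bounded below on bounded time intervals. It is therefore a supermartingale, and
\begin{equation}\label{first}
\E\langle u_{t\wedge\tau},\varphi\rangle\le\langle u_0,\varphi\rangle+Ht\,\|\Delta\varphi\|_\infty .
\end{equation}
Take $\varphi=\zeta(\cdot/R)$ with a standard cutoff $\zeta$, and let $R\to\infty$. We get $\E\,u_{t\wedge\tau}(\R^d)\le u_0(\R^d)$, whence
\[
\PP(\tau<\infty)\le u_0(\R^d)/H .
\]
As $H$ is arbitrary, it suffices to argue on $\{\tau=\infty\}$. It also suffices to prove that $u$ vanishes almost everywhere in the relevant open subset of space-time. By right continuity, $u_t$ then vanishes on its time section for every $t\ge0$.
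\smallskip

We prove (i) and (ii) together, with $\theta=\frac12$. Choose $J$ so negative that $a_J=1$ and $H\rho_J^{-d}\le1/K$. Then $m_\tau(Q)\le a_J/K$ for every $Q\in\mathcal D_J$, so Lemma \ref{lem-decay} applies to every admissible box of $\mathcal D_J$.

Since $\supp u_0$ is compact, only finitely many boxes of $\mathcal D_J$ are not admissible. Let $k(Q)$ be the least number of steps between neighbours which lead from $Q$ to one of them. By induction, Lemma \ref{lem-decay} gives
\[
\E\big(Km_\tau(Q)\big)^\theta\le e^{-k(Q)} .
\]
The right-hand side is summable over $\mathcal D_J$. Given $\varepsilon'>0$, we can thus remove finitely many boxes so that the remaining family $\mathcal B$ is admissible and its sum is less than $\varepsilon'$. Let $W$ be the union of the removed boxes.

By Proposition \ref{prop-sum}, with probability at least $1-2\varepsilon'$ we have $u^\tau=0$ almost everywhere outside $W+V_J$. This set is bounded if $I_1<\infty$. It is bounded in time if $I_2<\infty$. Letting $\varepsilon'\to0$ proves (i) and (ii).
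\smallskip

For (iii) we may assume $\varepsilon\le1$, and it is enough to treat fixed $t_1<t_2$. Choose $\theta$ with $\varepsilon\theta/(1-\theta)>d$. Then choose $J$ so large that $T_J+3\rho_J^2<t_1/2$. Let $\mathcal A$ be the family of boxes of $\mathcal D_J$ which meet
\[
[t_1/2-T_J,\ t_2+1+T_J]\times\R^d .
\]
These boxes are admissible and fill finitely many time layers.

Apply \eqref{first} to $\varphi=(1+|x|^2)^{\varepsilon/2}\zeta(x/R)$, whose Laplacian is bounded uniformly in $R\ge1$. Let $R\to\infty$ and integrate in time. If $x_Q$ is the spatial centre of $Q$, we obtain
\[
\sum_{Q\in\mathcal A}(1+|x_Q|)^\varepsilon\,\E\,m_\tau(Q)<\infty .
\]
By the inequalities of Jensen and H\"older and the choice of $\theta$, it follows that $\sum_{Q\in\mathcal A}\E\,m_\tau(Q)^\theta<\infty$. We again remove finitely many boxes and apply Proposition \ref{prop-sum}. With probability as close to one as we wish, $u^\tau$ vanishes almost everywhere in $(t_1/2,t_2+1)\times\R^d$ outside a bounded set.
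\end{proof}

\subsection{The strong maximum principle}

\begin{proof}[Proof of Theorem \ref{thm-smp}]
If $\ell(0+)>0$, then $\sigma(s)\le C_1s$ for some $C_1$. In that case we replace $\sigma$ by the larger function $C_1s(1+\log(1/s))^{b/2}$. It satisfies our standing assumptions, and both integrals diverge for it. So we may assume $\ell(0+)=0$.

Fix a half-open cube $D_0$ with sides parallel to the axes and dyadic rational vertices, and an open set $\OO'$ with $\overline{D_0}\subset\OO'\Subset\OO$. Write $r_j=2^{-j}$. For large $j$, the half-open dyadic cubes of side $r_j$ contained in $D_0$ form a partition $\mathcal C_j$ of $D_0$. We call $D\in\mathcal C_j$ \emph{heavy at time $t$} if $u_t(D)\ge a_j|D|$. By the pigeonhole principle, a heavy cube of $\mathcal C_{j-1}$ contains a cube $D\in\mathcal C_j$ with $u_t(D)\ge a_{j-1}|D|$. In particular, $D$ is heavy.

For an integer $k\ge1$ let
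\[
\tau=k\wedge\inf\{t:\|c\|_{L^p((0,t]\times\OO')}\ge k\}.
\]
These times increase to infinity with $k$, so it is enough to fix $k$ and consider $t\le\tau$. By Lemma \ref{lem-levels} and \eqref{upper}, Proposition \ref{prop-harnack} applies with $r=r_j$ and $a=a_j$ for all large $j$.

We apply it to all integers $n\ge2^{j/2}$, all $s\in r_j^2\Z\cap[0,k]$, and all $D,D'\in\mathcal C_j$ whose centres are within distance $nr_j$. The probability that \eqref{harnack} fails for one of these choices is at most
\[
C(k,D_0)\,2^{(2d+2)j}\exp(-2^{j/2}),
\]
which is summable in $j$. By the Borel--Cantelli lemma, almost surely there is no failure for large $j$. From now on we fix such an outcome.

Set $\bar n_j=\lfloor(N_{j-1}-1)_+/\Lambda\rfloor$. If $1\le n\le\bar n_j$, then $a_{j-1}\ge e^{\Lambda n+1}a_j$. So for large $j$, for $2^{j/2}\le n\le\bar n_j$, and for $s,D,D'$ as above, we have
\begin{equation}\label{spread}
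\begin{gathered}
u_s(D)\ge a_{j-1}|D|\quad\Longrightarrow\\
D'\text{ is heavy at every }t\in[s+nr_j^2,s+2nr_j^2]\text{ with }t\le\tau .
\end{gathered}
\end{equation}

We need one more observation. Choose $\varphi\in C_c^\infty(\OO)$ with $0\le\varphi\le1$ such that $\{\varphi>0\}$ is the interior of $D_0$, and let $X_t=\langle u_t,\varphi\rangle$. By \eqref{upper}, $g=0$ where $u=0$. Hence the predictable field $\one_{\{X_{t-}=0\}}g\varphi$ vanishes almost everywhere, and its stochastic integral is zero. The jumps of this integral are $\one_{\{X_{t-}=0\}}X_t$. After discarding a null set, we therefore have
\begin{equation}\label{nojump}
X_t>0\quad\Longrightarrow\quad X_{t-}>0\qquad\text{for all }t>0 .
\end{equation}

\smallskip
\emph{Proof of (i).} Suppose that $0<t_*\le\tau$ and $X_{t_*}>0$, and let $x_*\in D_0$. We show that $x_*\in\supp u_{t_*}$. By \eqref{nojump} there is $\varepsilon\in(0,t_*)$ such that $u_t(D_0)\ge\varepsilon$ on $[t_*-\varepsilon,t_*]$.

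Let $\nu_j=\min\{\bar n_j,2^j\}$, and call $j$ \emph{active} if $\nu_j\ge2^{j/2}$. Since $I_1=\infty$, Lemma \ref{lem-levels} gives $\sum_{j\ge0}\bar n_jr_j=\infty$. Hence $\sum_{j\ge0}\min\{\bar n_jr_j,1\}=\infty$ as well. The inactive indices contribute a finite amount, so
\begin{equation}\label{active}
\sum_{j\ge0\text{ active}}\nu_jr_j=\infty,\qquad\text{while}\qquad\sum_{j>J}(\nu_j+1)r_j^2\le2^{1-J}\quad(J\ge0).
\end{equation}
Take $J$ so large that \eqref{spread} holds for $j>J$, and
\[
a_J|D_0|\le\varepsilon,\qquad2^{1-J}\le\varepsilon,\qquad2^{J/2}\ge4\sqrt d .
\]
Set $s_J=t_*-\varepsilon$ and $d_J=\operatorname{diam}D_0$. For inactive $j>J$ let $s_j=s_{j-1}$ and $d_j=d_{j-1}$. For active $j>J$ let
\[
s_j=s_{j-1}+(\nu_j+1)r_j^2,\qquad d_j=\max\big\{d_{j-1}-\tfrac14\nu_jr_j,\ \sqrt d\,r_j\big\}.
\]
By \eqref{active}, $s_j\le t_*$ for all $j$, and $d_j=\sqrt d\,r_j$ for infinitely many $j$.

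We claim that for every $j\ge J$ and every $t\in[s_j,t_*]$, some cube of $\mathcal C_j$ contained in $\overline{B_{d_j}(x_*)}$ is heavy at time $t$. For $j=J$ this follows from the pigeonhole principle, and so does the induction step when $j$ is inactive.

Let $j$ be active and $t\in[s_j,t_*]$. Choose $s\in r_j^2\Z$ with
\[
t-(\nu_j+1)r_j^2\le s\le t-\nu_jr_j^2 .
\]
Then $s\in[s_{j-1},t_*]$. By the induction hypothesis there is $D\in\mathcal C_j$, contained in $\overline{B_{d_{j-1}}(x_*)}$, with $u_s(D)\ge a_{j-1}|D|$. Move from the centre of $D$ towards $x_*$ by the distance $\nu_jr_j/2$, stopping if $x_*$ is reached. Let $D'\in\mathcal C_j$ contain the resulting point. The centres of $D$ and $D'$ are within distance $\nu_jr_j$, so $D'$ is heavy at time $t$ by \eqref{spread}. The points of $D'$ are at distance at most
\[
\big(d_{j-1}-\tfrac12\nu_jr_j\big)_++\sqrt d\,r_j\le d_j
\]
from $x_*$. This proves the claim.

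Taking $t=t_*$, we see that $u_{t_*}$ charges every ball centred at $x_*$. There are countably many cubes $D_0$ and integers $k$. Thus, almost surely, for every $t>0$ the set $\supp u_t$ contains each $D_0$ whose interior it meets. It is therefore open and closed in $\OO$, and (i) follows by connectedness.
\smallskip

\emph{Proof of (ii).} Since $I_2=\infty$ implies $I_1=\infty$, by (i) it suffices to show that $u_t\ne0$ for all $t\le\tau$. Choose $D_0$ with $X_0>0$. By right continuity there is $\varepsilon>0$ such that $u_t(D_0)\ge\varepsilon$ on $[0,\varepsilon]$.

This time let $\nu_j=\min\{\bar n_j,\lfloor\varepsilon4^j/2\rfloor\}$, and again call $j$ active if $\nu_j\ge2^{j/2}$. As before, Lemma \ref{lem-levels} shows that the sum of $\nu_jr_j^2$ over the active $j\ge0$ diverges. Take $J$ so large that \eqref{spread} holds for $j>J$ and $a_J|D_0|\le\varepsilon$. Set $t_J=\varepsilon$. For $j>J$ let $t_j=t_{j-1}+\nu_jr_j^2$ if $j$ is active, and $t_j=t_{j-1}$ otherwise. Then $t_j\to\infty$.

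We claim that for every $t\le t_j\wedge\tau$ some cube of $\mathcal C_j$ is heavy at time $t$. For $j=J$, and in the induction step for $t\le t_{j-1}$, this is the pigeonhole principle. If $t_{j-1}<t\le t_j\wedge\tau$, then $j$ is active and $(\nu_j+1)r_j^2\le\varepsilon<t$. We choose $s$ as in the proof of (i), so that $0\le s\le t_{j-1}\wedge\tau$, and apply \eqref{spread} with $D'=D$. This proves the claim, and with it (ii).
\end{proof}

\subsection{The power case}

\begin{proof}[Proof of Theorem \ref{thm-power}]
If $0<\gamma<1$, take $\sigma(s)=s^\gamma$. Then $\ell(s)=s^{(1-\gamma)/b}$, so $I_1$ and $I_2$ are finite. Parts (i) and (ii) of Theorem \ref{thm-compact} give the result.

If $\gamma\ge1$, write $g=cu$ with $c=u^{\gamma-1}$, where $c=1$ when $\gamma=1$. The condition $\alpha\gamma<1+2/d$ is equivalent to $d(\gamma-1)<b$. We can therefore choose $p>(d+2)/b$ with $p(\gamma-1)<1+2/d$. By Proposition \ref{prop-gain}, $u\in L^q_{\rm loc}$ for every $q<1+2/d$, so $c\in L^p_{\rm loc}$. Thus \eqref{upper} holds with $\sigma(s)=s$, for which $I_2=\infty$, and Theorem \ref{thm-smp}(ii) applies.
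\end{proof}

\begin{thebibliography}{HKY26}

\bibitem[BCL23]{BCL23} Q. Berger, C. Chong and H. Lacoin, \emph{The stochastic heat equation with multiplicative L\'evy noise: existence, moments, and intermittency}, Comm. Math. Phys. \textbf{402} (2023).

\bibitem[BL22]{BL22} Q. Berger and H. Lacoin, \emph{The continuum directed polymer in L\'evy noise}, J. \'Ec. polytech. Math. \textbf{9} (2022).

\bibitem[BH09]{BH09} Z. Brze\'zniak and E. Hausenblas, \emph{Maximal regularity for stochastic convolutions driven by L\'evy processes}, Probab. Theory Related Fields \textbf{145} (2009), 615--637.

\bibitem[Bu75]{Bu75} D. L. Burkholder, \emph{One-sided maximal functions and $H^p$}, J. Funct. Anal. \textbf{18} (1975), 429--454.

\bibitem[GM83]{GM83} E. Gin\'e and M. B. Marcus, \emph{The central limit theorem for stochastic integrals with respect to L\'evy processes}, Ann. Probab. \textbf{11} (1983), 58--77.

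\bibitem[HKY23]{HKY23} B.-S. Han, K. Kim and J. Yi, \emph{The compact support property for solutions to the stochastic partial differential equations with colored noise}, SIAM J. Math. Anal. \textbf{55} (2023); arXiv:2201.04814.

\bibitem[HKY24]{HKY24} B.-S. Han, K. Kim and J. Yi, \emph{On the support of solutions to nonlinear stochastic heat equations}, arXiv:2407.06827.

\bibitem[HKY26]{HKY26} B.-S. Han, K. Kim and J. Yi, \emph{Instantaneous shrinking of supports for stochastic PDEs}, arXiv:2609.01984.

\bibitem[H25]{H25} T. Hughes, \emph{The compact support property for solutions to stochastic heat equations with stable noise}, Electron. J. Probab. \textbf{30} (2025); arXiv:2212.04520.

\bibitem[I88]{I88} I. Iscoe, \emph{On the supports of measure-valued critical branching Brownian motion}, Ann. Probab. \textbf{16} (1988), 200--221.

\bibitem[J16]{J16} V. Julin, \emph{Generalized Harnack inequality for semilinear elliptic equations}, J. Math. Pures Appl. \textbf{106} (2016), 877--904.

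\bibitem[K57]{K57} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. \textbf{10} (1957), 503--510.

\bibitem[Kr97]{Kr97} N. V. Krylov, \emph{On a result of C. Mueller and E. Perkins}, Probab. Theory Related Fields \textbf{108} (1997), 543--557.

\bibitem[L10]{L10} H. Lacoin, \emph{New bounds for the free energy of directed polymers in dimension $1+1$ and $1+2$}, Comm. Math. Phys. \textbf{294} (2010), 471--503.

\bibitem[Mu91]{Mu91} C. Mueller, \emph{On the support of solutions to the heat equation with noise}, Stochastics Stochastics Rep. \textbf{37} (1991), 225--245.

\bibitem[MP92]{MP92} C. Mueller and E. Perkins, \emph{The compact support property for solutions to the heat equation with noise}, Probab. Theory Related Fields \textbf{93} (1992), 325--358.

\bibitem[My02]{My02} L. Mytnik, \emph{Stochastic partial differential equation driven by stable noise}, Probab. Theory Related Fields \textbf{123} (2002), 157--201.

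\bibitem[MyP03]{MyP03} L. Mytnik and E. Perkins, \emph{Regularity and irregularity of $(1+\beta)$-stable super-Brownian motion}, Ann. Probab. \textbf{31} (2003), 1413--1440.

\bibitem[O57]{O57} R. Osserman, \emph{On the inequality $\Delta u\ge f(u)$}, Pacific J. Math. \textbf{7} (1957), 1641--1647.

\bibitem[PSZ99]{PSZ99} P. Pucci, J. Serrin and H. Zou, \emph{A strong maximum principle and a compact support principle for singular elliptic inequalities}, J. Math. Pures Appl. \textbf{78} (1999), 769--789.

\bibitem[Sh94]{Sh94} T. Shiga, \emph{Two contrasting properties of solutions for one-dimensional stochastic partial differential equations}, Canad. J. Math. \textbf{46} (1994), 415--437.

\bibitem[SS25]{SS25} B. Sirakov and A. Sobral, \emph{Keller-Osserman and Harnack type results for nonlinear elliptic PDE with unbounded ingredients}, arXiv:2510.23834.

\bibitem[V84]{V84} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. \textbf{12} (1984), 191--202.

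\end{thebibliography}

\end{document}
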